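\documentclass{amsart}
\usepackage{fullpage,amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\GL}{\operatorname{GL}}
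\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\Qb}{\overline{Q}}
\newenvironment{spmatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\title{Parahoric level $p$-adic $L$-functions for $\GL_{2n}$ via the open Bruhat cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dimitrov and Jorza which attaches a $p$-adic $L$-function to a non-critical regular parahoric refinement of a cohomological cuspidal representation of $\GL_{2n}$ of symplectic type over a totally real field. The local problem is to compute a $U_p$-eigenvector in the Shalika model of a possibly ramified representation. A count of roots shows that the Shalika functional is detected on the open Bruhat cell. It follows that on the Siegel Levi subgroup the eigenvector is a truncated zonal spherical function, and its zeta integrals become products of Tate integrals. No intertwining operators or local coefficients are needed.
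\end{abstract}

\maketitle

\section*{Introduction}

The $p$-adic $L$-function of an elliptic curve has a trivial zero exactly when the curve has split multiplicative reduction at $p$. To study this phenomenon in higher rank one needs $p$-adic $L$-functions for automorphic representations ramified at $p$, with an interpolation formula that includes the unramified characters.

Dimitrov and Jorza \cite{DJ} constructed such functions for regular algebraic cuspidal automorphic representations of $\GL_{2n}$ admitting a Shalika model (RASCARs), at the parahoric level attached to the Siegel parabolic. The purpose of this paper is to give a simpler proof of their main result \cite[Thm.~1]{DJ}, in the following slightly more general form. The terminology is recalled in \S\ref{s:refinements} and \S\ref{ss:setup}.

\begin{theorem}\label{t:main}
Let $F$ be a totally real field with different $\mathfrak d$, and let $\pi$ be a RASCAR of $\GL_{2n}(\A_F)$ of weight $\lambda$ and Shalika character $\eta$, parahoric spherical at the primes above $p$. Let $\widetilde\pi=(\pi,(\alpha_\fp)_{\fp\mid p})$ be a non-critical regular spin refinement, with parameters $\theta_\fp$. Then there is a distribution $\cL_p(\widetilde\pi)$ on $\Gal_p$, admissible of growth $v_p(\alpha_p^\circ)$, such that for all $j\in\Crit(\lambda)$ and all finite order characters $\chi$ of $\Gal_p$
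\begin{equation}\label{eq:main}
\iota_p^{-1}\big(\cL_p(\widetilde\pi,\chi\chi_{\cyc}^j)\big)=\cG(\chi_f)^n\,\mathrm N_{F/\Q}(-i\mathfrak d)^{jn}\prod_{\fp\mid p}e(\theta_\fp,\chi_\fp,j)\cdot\frac{L^{(p)}(\pi\otimes\chi,j+\tfrac12)}{\Omega_{\widetilde\pi}^\epsilon}.
\end{equation}
Here $\epsilon=(\chi\chi_{\cyc}^j\eta)_\infty$, and $e(\theta_\fp,\chi_\fp,j)$ is the Coates--Perrin-Riou factor \eqref{eq:e}.
\end{theorem}

The $p$-adic interpolation of the Friedberg--Jacquet integral \cite{FJ} goes back to Ash--Ginzburg \cite{AG}, and was pursued under ordinarity assumptions in \cite{Geh,DJR}. For finite slope, Barrera--Dimitrov--Williams \cite{BDW} used overconvergent cohomology to reduce the problem to two local questions at each $\fp\mid p$. One must show that the $U_\fp$-eigenvector in the Shalika model is non-zero at a specific point, and one must compute its twisted zeta integrals. For spherical $\pi_\fp$ both were settled in \cite{DJR,BDGJW} by means of an explicit Shalika functional on the principal series, the Ash--Ginzburg integral. A ramified $\pi_\fp$ is a proper quotient of a principal series, and most of \cite{DJ} is devoted to proving that the Ash--Ginzburg integral descends to this quotient. This is done by computing how the integral transforms under intertwining operators, through recursions and a factorization identity for the resulting local coefficients.

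We use \cite{BDW} for the global part, as \cite{DJ} does, and replace the local part entirely. The point is that no functional has to be constructed, because $\pi_\fp$ already has one. We pull it back to a representation induced from the Siegel Levi subgroup. The complement of the open cell supports no Shalika functional (Lemma~\ref{l:boundary}), so the pullback is non-zero on the open cell, where equivariance forces it to be a Fourier integral. This gives a closed formula for the eigenvector on the Levi subgroup (Theorem~\ref{t:local}), which answers both questions. We use neither intertwining operators, nor analytic continuation in the inducing character, nor the classification of representations with a Shalika model.

The individual tools have precedents. The orbits of the Shalika subgroup on the flag variety were used to study functionals on unramified principal series in \cite[\S1]{AG} and \cite[\S5]{Sak}, and Lemma~\ref{l:boundary} is a variant of that analysis. The idea of pulling the functional back to an induced representation and testing it on the open cell appears in Gehrmann's theory of stabilizations \cite{Geh}. Open orbit integrals also produce the modifying factors in \cite{JLST,LS}. Our evaluation of the zeta integrals follows the unramified computation of Godement--Jacquet \cite{GJ} and is close to \cite[Prop.~9.3]{BDGJW}. Our contribution is to observe that the first two ideas together give the required non-vanishing for ramified representations.

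\begin{remark}\label{r:compare}
The spin condition is a standing assumption in \cite[\S3.1]{DJ}. It is further assumed there that $\pi$ is parahoric spherical at all finite places, with pairwise distinct Satake parameters at $p$ and at the ramified places. Under those hypotheses our proof works at the same parahoric level as theirs (Corollary~\ref{c:test}). To allow repeated Satake parameters at $p$, and only for that purpose, we use the known temperedness of $\pi_\fp$. We do not revisit the results of \cite{DJ} on eigenvarieties.
\end{remark}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Refinements of parahoric spherical representations}\label{s:refinements}

This section describes refinements in terms of the Jacquet module.

In \S\S\ref{s:refinements}--\ref{s:local}, $F$ is a non-archimedean local field of characteristic $0$, with integers $\cO$, uniformizer $\varpi$, residue field of order $q$ and different $(\varpi^\delta)$. We fix an additive character $\psi$ of conductor $\varpi^{-\delta}\cO$ and an unramified character $\eta$ of $F^\times$. Put $G=\GL_{2n}(F)$, $G_n=\GL_n(F)$, $K_n=\GL_n(\cO)$ and
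\[
m(h_1,h_2)=\begin{pmatrix}h_1&\\&h_2\end{pmatrix},\qquad u(X)=\begin{pmatrix}1&X\\&1\end{pmatrix},\qquad t=m(\varpi,1)\qquad(h_1,h_2\in G_n,\ X\in M_n(F)).
\]
The elements $m(h_1,h_2)$ and $u(X)$ form the Levi subgroup $H$ and the unipotent radical $N$ of the Siegel parabolic $Q$. Let $\Qb$ be the opposite parabolic, $\Bb$ the lower triangular Borel subgroup and $T$ the diagonal torus. The parahoric subgroup $J\subset\GL_{2n}(\cO)$ is the preimage of $Q(\cO/\varpi)$. For an algebraic subgroup $R$ of $G$ we write $\Delta_R(g)=|\det(\operatorname{Ad}g\mid\operatorname{Lie}R)|$. Parabolic induction and Jacquet modules are normalized.

Let $\pi$ be an irreducible smooth representation of $G$ which is \emph{parahoric spherical}, that is, $\pi^J\neq0$. A \emph{refinement} of $\pi$ is an eigenvalue $\alpha$ of
\[
U=\sum_{X\in M_n(\cO/\varpi)}u(X)\,t
\]
on $\pi^J$. It is \emph{regular} if its generalized eigenspace is a line. The operator $U$ is invertible, being the restriction of a standard basis element of the Iwahori--Hecke algebra. By \cite[Prop.~4.1.4]{Cas}, the projection to the Jacquet module $\pi_N$ therefore gives an isomorphism $\pi^J\simeq(\pi_N)^{H(\cO)}$. It carries $U$ to $q^{n^2}\Delta_Q^{1/2}(t)\,t=q^{n^2/2}\,t$.

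\begin{definition}
A \emph{parameter} of $\pi$ is an unramified character $\theta=(\theta_1,\dots,\theta_{2n})$ of $T$, taken up to the Weyl group $\mathfrak S_n\times\mathfrak S_n$ of $H$, which is the Satake parameter of an eigenvector in $(\pi_N)^{H(\cO)}$ for the spherical Hecke algebra of $H$. It is \emph{spin} if it can be ordered so that $\theta_i\theta_{n+i}=\eta$ for $1\leqslant i\leqslant n$.
\end{definition}

Thus the eigenvalues of $U$ are the numbers
\[
\alpha_\theta=q^{n^2/2}\,\theta_1(\varpi)\cdots\theta_n(\varpi),
\]
where $\theta$ runs over the parameters of $\pi$ counted with multiplicity. A regular refinement comes from a unique parameter, and is called spin if this parameter is. Our $\theta_1,\dots,\theta_n$ are denoted $\theta'_{n+1},\dots,\theta'_{2n}$ in \cite{DJ}. Our local theorem requires only the condition
\begin{equation}\label{eq:star}
\theta_a\theta_b\neq\eta\qquad\text{for all }1\leqslant a<b\leqslant n.\tag{$*$}
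\end{equation}
For a spin parameter, $\theta_a\theta_b=\eta$ means $\theta_b=\theta_{n+a}$. Hence \eqref{eq:star} holds if the $\theta_i$ are pairwise distinct, as they are in \cite{DJ}. The following lemma is needed only for repeated parameters and for the places away from $p$.

\begin{lemma}\label{l:structure}
Let $\pi$ be generic and parahoric spherical.
\begin{enumerate}
\item There are unramified characters $\mu_k,\rho_l$ such that $\pi\simeq\mu_1\St_2\times\dots\times\mu_r\St_2\times\rho_1\times\dots\times\rho_{2n-2r}$. The parameters of $\pi$, with multiplicity, are indexed by the subsets $A\subset\{1,\dots,2n-2r\}$ of size $n-r$:
\[
\theta^A=\Big((\mu_k|\cdot|^{1/2})_k,\ (\rho_l)_{l\in A}\ ;\ (\mu_k|\cdot|^{-1/2})_k,\ (\rho_l)_{l\notin A}\Big).
\]
\item If $\pi$ is essentially tempered, the parameter of any regular spin refinement satisfies \eqref{eq:star}.
\end{enumerate}
\end{lemma}

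\begin{proof}
(1) Being generic and Iwahori spherical, $\pi$ is a product of unramified twists $\mu_k\St_{d_k}$ of Steinberg representations \cite[Thm.~9.7]{Zel}. By the geometric lemma \cite[2.12]{BZ77} and \cite[Prop.~9.5]{Zel}, $\pi_N$ has a filtration with one graded piece
\[
\Big(\prod_k\mu_k|\cdot|^{d_k''/2}\St_{d_k'}\Big)\otimes\Big(\prod_k\mu_k|\cdot|^{-d_k'/2}\St_{d_k''}\Big)
\]
for each choice of decompositions $d_k=d_k'+d_k''$ with $\sum d_k'=n$, the products denoting parabolic induction. The $H(\cO)$-invariants of this piece form a line if all $d_k',d_k''\leqslant1$, and vanish otherwise. This gives both assertions.

(2) The numbers $\mu_k(\varpi)$ and $\rho_l(\varpi)$ now have the same absolute value. So an equality $\theta^A_b=\theta^A_{n+a}$ with $a,b\leqslant n$ must have the form $\rho_l=\rho_{l'}$ with $l\in A$ and $l'\notin A$. Exchanging $l$ and $l'$ gives a second subset with the same $U$-eigenvalue, contrary to regularity.
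\end{proof}

\section{Shalika functionals on the open cell}\label{s:local}

The Shalika subgroup $S=\{m(h,h)u(X)\}$ is unimodular and carries the character $\Psi(m(h,h)u(X))=\eta(\det h)\psi(\tr X)$. In this section $\pi$ is an irreducible parahoric spherical representation of $G$ with a non-zero functional $\cS\in\Hom_S(\pi,\Psi)$. Its Shalika model consists of the functions $W(g)=\cS(g\phi)$ with $\phi\in\pi$. For a character $\chi$ of $F^\times$, the Friedberg--Jacquet integral is
\[
\zeta(s+\tfrac12,W,\chi)=\int_{G_n}W(m(h,1))\,\chi(\det h)\,|\det h|^{s}\,dh,
\]
defined for $\operatorname{Re}(s)\gg0$ and continued meromorphically. Haar measures give volume $1$ to $\cO$, $\cO^\times$ and $K_n$. If $\chi$ has conductor $(\varpi^c)$, its Gauss sum is
\[
\cG(\chi)=\sum_{x\in(\cO/\varpi^c)^\times}\chi(x\varpi^{-c-\delta})\,\psi(x\varpi^{-c-\delta}),
\]
to be read as $\chi(\varpi)^{-\delta}$ when $c=0$.

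\subsection{The local theorem and its consequences}

Let $\theta$ be a parameter of $\pi$. The zonal spherical function of $G_n$ attached to $(\theta_1,\dots,\theta_n)$ is
\[
\omega(h)=\int_{K_n}\Theta(khk^{-1})\,dk,\qquad\text{where}\quad\Theta(bk)=\prod_{i=1}^n\theta_i(b_{ii})\,|b_{ii}|^{\frac{n+1}2-i}
\]
for $b$ upper triangular and $k\in K_n$. Note that
\begin{equation}\label{eq:central}
|\det(\varpi h)|^{n/2}\,\omega(\varpi h)=q^{-n^2}\alpha_\theta\,|\det h|^{n/2}\,\omega(h).
\end{equation}
The following theorem is proved in \S\ref{ss:proof}.

\begin{theorem}\label{t:local}
If $\theta$ satisfies \eqref{eq:star}, the Shalika model of $\pi$ contains a $J$-invariant function $W_\theta$ such that $UW_\theta=\alpha_\theta W_\theta$ and
\[
W_\theta\big(m(h,1)\,t^{-\delta}\big)=\mathbf 1_{M_n(\cO)}(h)\,|\det h|^{n/2}\,\omega(h)\qquad(h\in G_n).
\]
In particular $W_\theta(t^{-\delta})=1$.
\end{theorem}

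We first deduce the zeta integrals. Let $\xi=u(1)\,m(1,w_n)\in J$, where $w_n$ is the antidiagonal permutation matrix, and let $\kappa=\prod_{i=1}^n(1-q^{-i})^{-1}$. For $\chi$ of conductor $(\varpi^c)$ put
\begin{equation}\label{eq:e}
e(\theta,\chi,s)=\begin{cases}\Big(q^{ns+\binom n2}\alpha_\theta^{-1}\Big)^{c}&\text{if }c\geqslant1,\\[6pt]
\displaystyle\prod_{i=1}^n\frac{1-(\theta_i\chi)(\varpi)^{-1}q^{s-1/2}}{1-(\theta_i\chi)(\varpi)\,q^{-s-1/2}}&\text{if }c=0.\end{cases}
\end{equation}

\begin{proposition}\label{p:zeta}
Let $W_\theta$ be as in Theorem~\ref{t:local}, and let $\chi$ have conductor $(\varpi^c)$.
\begin{enumerate}
\item If $c=0$, then $\zeta(s+\tfrac12,W_\theta,\chi)=q^{\delta ns}\,\cG(\chi)^n\prod_{i=1}^nL(\theta_i\chi,s+\tfrac12)$.
\item If $\beta=\max(c,1)$, then $(q^{n^2}/\alpha_\theta)^{\beta}\,\zeta(s+\tfrac12,\xi t^\beta W_\theta,\chi)=\kappa\,q^{\delta ns}\,\cG(\chi)^n\,e(\theta,\chi,s)$.
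\end{enumerate}
\end{proposition}

\begin{proof}
We treat (1) as the case $\beta=c=0$, and put $\gamma=\beta+\delta$. The element $m(1,w_n)\in J$ commutes with $t$, and $m(h,1)u(1)=u(h)m(h,1)$. So Theorem~\ref{t:local} and \eqref{eq:central} give
\[
(q^{n^2}/\alpha_\theta)^\gamma\,W_\theta\big(m(h,1)\xi t^\beta\big)=\psi(\tr h)\,\mathbf 1_{M_n(\cO)}(\varpi^\gamma h)\,|\det h|^{n/2}\,\omega(h).
\]
In the zeta integral we may replace $\omega$ by $\Theta$, as the other factors are invariant under conjugation by $K_n$. Write $h=bk$, with $dh=\prod_i|b_{ii}|^{i-n}d^\times b_{ii}\prod_{i<l}db_{il}\,dk$. Then $(q^{n^2}/\alpha_\theta)^\gamma\,\zeta(s+\frac12,\xi t^\beta W_\theta,\chi)$ equals
\[
\int_{K_n}\int_{b\in\varpi^{-\gamma}M_n(\cO)}\psi\Big(\sum_{i\leqslant l}b_{il}k_{li}\Big)\,\chi(\det k)\prod_i(\theta_i\chi)(b_{ii})\,|b_{ii}|^{s+\frac12}\,d^\times b_{ii}\prod_{i<l}db_{il}\,dk,
\]
which converges absolutely for $\operatorname{Re}(s)\gg0$.

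Let $\Gamma_\beta\subset K_n$ be the subgroup of matrices which are upper triangular modulo $\varpi^\beta$. The integral over the $b_{il}$ with $i<l$ is $q^{\gamma\binom n2}$ if $k\in\Gamma_\beta$, and $0$ otherwise. If $\beta\geqslant1$ and $k\in\Gamma_\beta$, the $k_{ii}$ are units and $\chi(\det k)=\prod_i\chi(k_{ii})$, so the substitutions $x=b_{ii}k_{ii}$ remove $k$ from the integrand. If $\beta=0$, the integrand is already independent of $k$. We obtain
\begin{equation}\label{eq:tate}
(q^{n^2}/\alpha_\theta)^\gamma\,\zeta(s+\tfrac12,\xi t^\beta W_\theta,\chi)=\vol(\Gamma_\beta)\,q^{\gamma\binom n2}\prod_{i=1}^nZ_i,\qquad Z_i=\int_{\varpi^{-\gamma}\cO}\psi(x)(\theta_i\chi)(x)|x|^{s+\frac12}d^\times x.
\end{equation}

If $c\geqslant1$, only $\varpi^{-c-\delta}\cO^\times$ contributes to $Z_i$. If $c=0$, put $z_i=(\theta_i\chi)(\varpi)q^{-s-1/2}$. Then $\varpi^{-\delta}\cO$ contributes $z_i^{-\delta}/(1-z_i)$, and for $\beta=1$ the set $\varpi^{-\delta-1}\cO^\times$ adds $-z_i^{-\delta-1}/(q-1)$. Hence
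\[
Z_i=\Big(\frac{q^{s+1/2}}{\theta_i(\varpi)}\Big)^{\delta}\cG(\chi)\cdot\begin{cases}
(1-z_i)^{-1}&\text{if }\beta=c=0,\\
(1-q^{-1})^{-1}\,(1-q^{-1}z_i^{-1})(1-z_i)^{-1}&\text{if }\beta=1,\ c=0,\\
(1-q^{-1})^{-1}\,\big(q^{s-1/2}/\theta_i(\varpi)\big)^c&\text{if }\beta=c\geqslant1.
\end{cases}
\]
Both formulas now follow from \eqref{eq:tate}, because $q^{\binom n2}\prod_i\big(q^{s+1/2}/\theta_i(\varpi)\big)=q^{ns}\cdot q^{n^2}/\alpha_\theta$, and because $\vol(\Gamma_\beta)\,q^{\beta\binom n2}=\kappa\,(1-q^{-1})^n$ for $\beta\geqslant1$.
\end{proof}

We call $W$ a \emph{test vector} if, for all unramified $\chi$,
\begin{equation}\label{eq:test}
\zeta(s+\tfrac12,W,\chi)=q^{\delta ns}\,\cG(\chi)^n\,L(\pi\otimes\chi,s+\tfrac12).
\end{equation}
The partial fraction argument indicated in \cite[\S3.2]{DJ} gives test vectors of parahoric level.

\begin{corollary}\label{c:test}
Suppose that $\pi$ is generic, that $\pi\simeq\pi^\vee\otimes\eta$, and that $\pi$ has a spin parameter with pairwise distinct entries. Then a linear combination of the $W_\theta$, with $\theta$ spin, is a test vector.
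\end{corollary}

\begin{proof}
In the notation of Lemma~\ref{l:structure}, the involution $\rho\mapsto\eta\rho^{-1}$ permutes the $\mu_k$ and permutes the $\rho_l$. It fixes no $\rho_l$, by the last hypothesis, so the $\rho_l$ fall into pairs. If $A$ selects one member of each pair, then $\theta^A$ is spin with distinct entries, and so satisfies \eqref{eq:star}. We have $L(\pi\otimes\chi,s)=\prod_kL(\mu_k|\cdot|^{1/2}\chi,s)\prod_lL(\rho_l\chi,s)$. To each pair, with values $x\neq y$ at $\varpi$, apply
\[
\frac1{(1-xY)(1-yY)}=\frac x{x-y}\cdot\frac1{1-xY}+\frac y{y-x}\cdot\frac1{1-yY},\qquad Y=\chi(\varpi)q^{-s}.
\]
This writes $L(\pi\otimes\chi,s)$ as a linear combination of the products $\prod_{i\leqslant n}L(\theta^A_i\chi,s)$, with coefficients independent of $\chi$ and $s$. Now use Proposition~\ref{p:zeta}(1).
\end{proof}

\subsection{The complement of the open cell}

For a smooth representation $\sigma$ of $H$, let $I(\sigma)=\Ind_{\Qb}^G\sigma$. Let $I^\circ(\sigma)$ be the $Q$-stable subspace of functions vanishing outside the open cell $\Qb N$. Sending $f$ to the function $X\mapsto f(u(X))$ identifies $I^\circ(\sigma)$ with $C_c^\infty(M_n(F))\otimes\sigma$. In this model $N$ acts by translations, and
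\begin{equation}\label{eq:action}
\big(m(h_1,h_2)f\big)(u(X))=\Big|\frac{\det h_2}{\det h_1}\Big|^{n/2}\sigma(m(h_1,h_2))\,f\big(u(h_1^{-1}Xh_2)\big).
\end{equation}
The functors $I$ and $I^\circ$ are exact, hence so is $I^\partial=I/I^\circ$.

\begin{lemma}\label{l:boundary}
Let $\theta$ be a character of $T$ satisfying \eqref{eq:star}. Let $\sigma$ be a representation of $H$ of finite length, all of whose irreducible subquotients have cuspidal support $\theta$. Then $\Hom_S(I^\partial(\sigma),\Psi)=0$.
\end{lemma}

\begin{proof}
Each irreducible subquotient of $\sigma$ is a quotient of the principal series of $H$ attached to an $\mathfrak S_n\times\mathfrak S_n$-conjugate of $\theta$, and these conjugates satisfy \eqref{eq:star}. By exactness we may therefore assume that $\sigma=\Ind_{\Bb\cap H}^H\theta$, so that $I(\sigma)=\Ind_{\Bb}^G\theta$.

Every double coset in $\Bb\backslash G/S$ contains a permutation matrix. Indeed, $G$ is the union of the sets $\Bb wHN$ over permutation matrices $w$. Moreover $H\cap w^{-1}\Bb w=B'\times B''$ for two Borel subgroups $B',B''$ of $G_n$ containing the diagonal torus. Given $h_1,h_2\in G_n$, the Bruhat decomposition gives $h_1h_2^{-1}=b'w'b''^{-1}$ with $b'\in B'$, $b''\in B''$ and $w'$ a permutation matrix. Then $m(h_1,h_2)\in m(b',b'')\,m(w',1)\,S$, so $\Bb w\,m(h_1,h_2)N\subset\Bb w\,m(w',1)S$.

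Consequently $I^\partial(\sigma)$ has a finite $S$-stable filtration indexed by the double cosets $\Bb wS$ outside $\Qb N$, where $w\notin H$ is a permutation matrix. The graded piece for $w$ is compactly induced, without normalization, from the character $g\mapsto(\theta\Delta_{\Bb}^{1/2})(wgw^{-1})$ of $S_w=S\cap w^{-1}\Bb w$. By Frobenius reciprocity \cite[Prop.~2.29]{BZ76}, it has a non-zero $\Psi$-equivariant functional only if
\begin{equation}\label{eq:mackey}
(\theta\Delta_{\Bb}^{1/2})(wgw^{-1})=\Psi(g)\,\Delta_{S_w}(g)\qquad\text{for all }g\in S_w.
\end{equation}
We show that \eqref{eq:mackey} fails. For $1\leqslant k\leqslant n$, let $w$ send the $k$-th and $(n+k)$-th basis vectors to the $a_k$-th and $b_k$-th. Then $S_w$ consists of the invertible matrices $\begin{spmatrix}h&X\\&h\end{spmatrix}$ such that
\[
h_{kl}=0\ \text{ unless }a_k\geqslant a_l\text{ and }b_k\geqslant b_l,\qquad X_{kl}=0\ \text{ unless }a_k>b_l.
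\]
Choose $i$ with $b_i$ minimal, and put $a=a_i$ and $b=b_i$. Since $w\notin H$, we have $b\leqslant n$.

If $a>b$, then $S_w$ contains the unipotent elements $u(xE_{ii})$ for $x\in F$, where $E_{ii}$ is the elementary matrix. For these \eqref{eq:mackey} reads $1=\psi(x)$, which is false for some $x$.

If $a<b$, take $g=m(y,y)$, where $y$ is diagonal with $x\in F^\times$ in position $i$ and $1$ elsewhere. By the minimality of $b$, the off-diagonal entries in row $i$ of $h$ and of $X$ vanish on $S_w$. Also $1,\dots,b-1$ all occur among the $a_k$. So column $i$ has $\#\{k:a_k>a\}=n-a$ free off-diagonal entries in $h$, and $\#\{k:a_k>b\}=n-b+1$ in $X$. Conjugation by $g$ multiplies each of these by $x^{-1}$, whence
\[
\Delta_{S_w}(g)=|x|^{a+b-2n-1}=|x|^{a-n-\frac12}\,|x|^{b-n-\frac12}=\Delta_{\Bb}^{1/2}(wgw^{-1}).
\]
Thus \eqref{eq:mackey} gives $\theta_a\theta_b=\eta$ with $a<b\leqslant n$, contradicting \eqref{eq:star}.
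\end{proof}

\subsection{Proof of Theorem~\ref{t:local}}\label{ss:proof}

Let $v\in(\pi_N)^{H(\cO)}$ be a Hecke eigenvector with Satake parameter $\theta$. Let $\sigma\subset\pi_N$ be the subrepresentation it generates, which has finite length. The Bernstein centre of $H$ acts by scalars on $\sigma^{H(\cO)}=\C v$, hence on $\sigma$. So all irreducible subquotients of $\sigma$ have the same cuspidal support \cite{Ber}, namely $\theta$.

Frobenius reciprocity and Casselman's duality for Jacquet modules \cite[\S4.2]{Cas} give the second adjunction $\Hom_G(I(\sigma),\pi)=\Hom_H(\sigma,\pi_N)$. As $\pi$ is irreducible, the inclusion of $\sigma$ yields a surjection $P:I(\sigma)\to\pi$. The functional $\cS\circ P$ is non-zero, so by Lemma~\ref{l:boundary} it is non-zero on $I^\circ(\sigma)$. By $N$-equivariance and the uniqueness of Haar measure, there is a linear form $\ell\neq0$ on $\sigma$ such that
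\begin{equation}\label{eq:fourier}
\cS(Pf)=\int_{M_n(F)}\ell\big(f(u(X))\big)\,\psi(-\tr X)\,dX\qquad(f\in I^\circ(\sigma)).
\end{equation}
By \eqref{eq:action}, equivariance under $m(h,h)$ says that $\ell\circ\sigma(m(h,h))=\eta(\det h)\,\ell$.

Consider the function $h\mapsto\ell(\sigma(m(h,1))v)$ on $G_n$. It is not identically zero, since $v$ generates $\sigma$ and every element of $H$ has the form $m(h',h')m(h,1)$. It is left $K_n$-invariant, since $m(kh,1)=m(k,k)m(h,1)m(1,k^{-1})$ and $\eta$ is unramified. Finally $\int_{K_n}\sigma(m(kh,1))v\,dk=\omega(h)v$, because $v$ has Satake parameter $\theta$. Therefore
\begin{equation}\label{eq:spherical}
\ell\big(\sigma(m(h,1))v\big)=\ell(v)\,\omega(h)\qquad\text{and}\qquad\ell(v)\neq0.
\end{equation}

By the Iwahori factorization, $\Qb J=\Qb N(\cO)$. Let $f_0\in I^\circ(\sigma)$ be the $J$-invariant function supported on this set with $f_0(1)=v$, so that $f_0(u(X))=\mathbf 1_{M_n(\cO)}(X)\,v$. Then $Uf_0\in I^\circ(\sigma)$, and \eqref{eq:action} gives
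\[
(Uf_0)(u(X))=\sum_{Y\in M_n(\cO/\varpi)}\mathbf 1_{\varpi M_n(\cO)}(X+Y)\,q^{n^2/2}\sigma(t)v=\alpha_\theta\,f_0(u(X)).
\]
So $W(g)=\cS(gPf_0)$ is $J$-invariant and satisfies $UW=\alpha_\theta W$. By \eqref{eq:action}, \eqref{eq:fourier} and \eqref{eq:spherical},
\[
W(m(h,1))=|\det h|^{-n/2}\,\ell(v)\,\omega(h)\int_{hM_n(\cO)}\psi(-\tr X)\,dX=\ell(v)\,\mathbf 1_{M_n(\cO)}(\varpi^\delta h)\,|\det h|^{n/2}\,\omega(h).
\]
In view of \eqref{eq:central}, the function $W_\theta=\ell(v)^{-1}(q^{-n^2}\alpha_\theta)^\delta\,W$ has the required properties.\qed

\section{$p$-adic $L$-functions at parahoric level}\label{s:global}

We now state the global result of \cite{BDW} and insert the local formulas into it.

\subsection{The global setting}\label{ss:setup}

Let $F$ be totally real, with set of real places $\Sigma$, and let $\psi$ be the standard character of $\A_F/F$. The notation of \S\S\ref{s:refinements}--\ref{s:local} acquires a subscript at each finite place. We extend the fixed embedding $\iota_p:\overline\Q\hookrightarrow\overline\Q_p$ to an isomorphism $\C\simeq\overline\Q_p$. Let $\Gal_p$ be the Galois group of the maximal abelian extension of $F$ unramified outside $p\infty$, with cyclotomic character $\chi_{\cyc}$. We view its finite order characters $\chi$ as Hecke characters, and put
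\[
\cG(\chi_f)=\prod_{v\nmid\infty}\cG(\chi_v),\qquad\mathrm N_{F/\Q}(-i\mathfrak d)=(-i)^{[F:\Q]}\prod_{v\nmid\infty}q_v^{\delta_v}.
\]

Let $\pi$ be a cuspidal automorphic representation of $\GL_{2n}(\A_F)$, cohomological of weight $\lambda$, with an $(\eta,\psi)$-Shalika model. Each $\pi_v$ is then generic, has a Shalika model and satisfies $\pi_v\simeq\pi_v^\vee\otimes\eta_v$. Comparing cuspidal supports shows that $\eta_v$ is unramified whenever $\pi_v$ is parahoric spherical. The critical integers are
\[
\Crit(\lambda)=\{j\in\Z:-\lambda_{\tau,n}\leqslant j\leqslant-\lambda_{\tau,n+1}\text{ for all }\tau\in\Sigma\}.
\]
We write $L^{(p)}$ for the complete $L$-function, archimedean factors included, with the factors above $p$ removed. The products of local factors in \eqref{eq:main} and \eqref{eq:BDW} are continued analytically as a whole before being evaluated at $s=j$.

A regular spin refinement $\widetilde\pi$ is the choice of a regular spin refinement $\alpha_\fp$ of $\pi_\fp$ for each $\fp\mid p$. We set $\alpha_\fp^\circ=\lambda(t_\fp)\alpha_\fp$ and $\alpha_p^\circ=\prod_{\fp\mid p}(\alpha_\fp^\circ)^{\operatorname{ord}_\fp(p)}$.

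At every finite $v\nmid p$, whatever the ramification, there is a vector $W_v$ satisfying \eqref{eq:test}, and it can be taken spherical if $\pi_v$ is spherical (\cite[Props.~3.1, 3.2]{FJ}; see also \cite[\S2.6]{BDW}). If $\pi_v$ is ramified and Corollary~\ref{c:test} applies, we take the $J_v$-invariant vector it provides. The level is $K=\prod_vK_v$, where $K_\fp=J_\fp$ for $\fp\mid p$. For $v\nmid p$, the group $K_v$ is $\GL_{2n}(\cO_v)$ or $J_v$ in the two cases just described, and otherwise any open compact subgroup fixing $W_v$. Under the hypotheses of \cite{DJ}, this is the level used there.

Let $S_K$ be the locally symmetric space of level $K$. Let $\mathscr V_\lambda^\vee$ and $\mathscr D_\lambda$ be the local systems on $S_K$ of algebraic coefficients and of parahoric distributions. The refinement $\widetilde\pi$ is \emph{non-critical} \cite[Def.~3.14]{BDW} if the specialization map
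\[
\mathrm H_c^\bullet(S_K,\mathscr D_\lambda)\longrightarrow\mathrm H_c^\bullet(S_K,\mathscr V_\lambda^\vee)
\]
is an isomorphism on the generalized Hecke eigenspaces attached to $\widetilde\pi$.

\subsection{The distribution and its interpolation property}

Given $\alpha_\fp$-eigenvectors $W_\fp$ and a sign $\epsilon\in\{\pm1\}^\Sigma$, the vector $\bigotimes_{v\nmid\infty}W_v$ defines a class in $\mathrm H_c^\bullet(S_K,\mathscr V_\lambda^\vee)^\epsilon$ of degree $[F:\Q](n^2+n-1)$. Let $\phi^\epsilon$ be this class divided by the Betti--Shalika period $\Omega_{\widetilde\pi}^\epsilon$ (see \cite{GR} and \cite[\S2]{BDW}). Non-criticality serves only to lift $\phi^\epsilon$ to a class $\Phi^\epsilon$ with coefficients in $\mathscr D_\lambda$ and the same eigenvalues at $p$. In \cite{DJ} the eigenspaces are further cut out by the operators $U_v$ at the ramified places $v\nmid p$. With that convention one lifts the summands given by Corollary~\ref{c:test} one at a time, as is done there.

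\begin{theorem}[Barrera--Dimitrov--Williams]\label{t:BDW}
Suppose that for each $\fp\mid p$ the refinement $\alpha_\fp$ is regular and has an eigenvector with $W_\fp(t_\fp^{-\delta_\fp})=1$, and that $\widetilde\pi$ is non-critical. Then there are a distribution $\mu$ on $\Gal_p$, admissible of growth $v_p(\alpha_p^\circ)$, and a constant $C\in\Q^\times$ with the following property. For all $j\in\Crit(\lambda)$ and all $\chi$ of finite order and conductor $\prod_{\fp\mid p}\fp^{c_\fp}$,
\begin{multline}\label{eq:BDW}
\iota_p^{-1}\big(\mu(\chi\chi_{\cyc}^j)\big)=\frac{C}{\Omega_{\widetilde\pi}^\epsilon}\,(-i)^{jn[F:\Q]}\,L(\pi_\infty\otimes\chi_\infty,j+\tfrac12)\prod_{v\nmid p\infty}\zeta(j+\tfrac12,W_v,\chi_v)\\
\times\prod_{\fp\mid p}\big(q_\fp^{n^2}/\alpha_\fp\big)^{\beta_\fp}\,\zeta\big(j+\tfrac12,\xi t_\fp^{\beta_\fp}W_\fp,\chi_\fp\big),
\end{multline}
where $\beta_\fp=\max(c_\fp,1)$ and $\epsilon=(\chi\chi_{\cyc}^j\eta)_\infty$.
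\end{theorem}

This is what the proof of \cite[Thm.~6.23]{BDW} gives before the zeta integrals at finite places are evaluated. The hypothesis at $p$ is condition (C2) of that paper, which does not require $\pi_\fp$ to be spherical. The distribution $\mu$ is the one attached to $\sum_\epsilon\Phi^\epsilon$ in \cite[Def.~6.17]{BDW}. In \cite[\S6]{BDW} its growth is bounded, and $\mu(\chi\chi_{\cyc}^j)$ is identified with $\prod_\fp(\alpha_\fp^\circ)^{-\beta_\fp}$ times a classical evaluation of $\phi^\epsilon$. That evaluation is expressed as a global Friedberg--Jacquet integral in \cite[\S4]{DJR} and \cite[\S5]{BDW}, with the archimedean factor supplied by \cite{JST}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Each $\theta_\fp$ satisfies \eqref{eq:star}. If its entries are distinct, this was noted in \S\ref{s:refinements}. In general it follows from Lemma~\ref{l:structure}(2), because the finite components of a regular algebraic essentially self-dual cuspidal representation are essentially tempered (\cite[Thm.~1.2]{Car}; see \cite[Thm.~2.1.1]{BLGGT} for totally real fields).

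By Theorem~\ref{t:local}, the vectors $W_\fp=W_{\theta_\fp}$ satisfy the hypothesis of Theorem~\ref{t:BDW}. Define
\[
\cL_p(\widetilde\pi)=\Big(C\prod_{\fp\mid p}\kappa_\fp\Big)^{-1}\mu,
\]
which is admissible of growth $v_p(\alpha_p^\circ)$. In \eqref{eq:BDW}, the factor at $v\nmid p\infty$ is $q_v^{\delta_vnj}\cG(\chi_v)^nL(\pi_v\otimes\chi_v,j+\frac12)$ by \eqref{eq:test}. The factor at $\fp\mid p$ is $\kappa_\fp\,q_\fp^{\delta_\fp nj}\cG(\chi_\fp)^n\,e(\theta_\fp,\chi_\fp,j)$ by Proposition~\ref{p:zeta}(2). Multiplying these factors gives \eqref{eq:main}.
\end{proof}

\end{document}
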